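# The universal law $d\tau\wedge dB=8\pi^2\,dr\wedge ds$ for all elliptic KdV potentials and in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Lin proved that the monodromy data of the Darboux–Treibich–Verdier equation satisfy $d\tau\wedge dB=8\pi^2dr\wedge ds$ away from the zeros of the spectral polynomial. They asked whether this holds for other elliptic KdV potentials. We prove that it holds for all of them, and we extend it across the excluded locus. Both results follow from a theorem in any number of variables: the Bloch variety of a family of Euclidean generalized Lamé operators is Lagrangian for $d\tau\wedge dB-8\pi^2\sum dr_i\wedge ds_i$. No integrability is assumed. The proof rests on a multidimensional version of Picard's theorem on equations with elliptic coefficients.

## 1. Introduction

### 1.1. Previous results

Let $\wp(z)=\wp(z;\tau)$ be the Weierstrass function of $\Lambda_\tau=\mathbb Z+\mathbb Z\tau$, where $\tau\in\mathbb H$. Consider
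$$\psi''=(u+B)\psi,\qquad u(z)=\sum_j m_j(m_j+1)\wp(z-p_j),\tag{1}$$
with $m_j\in\mathbb Z_{>0}$ and the $p_j$ distinct modulo $\Lambda_\tau$. By Gesztesy, Unterkofler and Weikard [GUW], the elliptic KdV potentials are, up to an additive constant, exactly those $u$ for which
$$\sum_{j\ne i}m_j(m_j+1)\wp^{(2h-1)}(p_i-p_j)=0\qquad\text{for all } i \text{ and } 1\le h\le m_i.\tag{2}$$
All solutions of (1) are then meromorphic. Translations by $1$ and $\tau$ act on them by commuting matrices $M_1,M_2\in SL_2(\mathbb C)$. Write a joint eigenvalue as $(e^{-2\pi is},e^{2\pi ir})$.

When all $p_j$ lie in $\frac12\Lambda_\tau$, $u$ is a Darboux–Treibich–Verdier (DTV) potential $I_{\mathbf n}$. For these potentials Chen and Lin [CL] proved that, where the spectral polynomial $Q_{\mathbf n}(B;\tau)$ is nonzero, the map $(\tau,B)\mapsto(r,s)$ is locally biholomorphic and
$$d\tau\wedge dB=8\pi^2\,dr\wedge ds.\tag{3}$$
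Their proof uses Painlevé VI and pre-modular forms. They asked for a geometric explanation of (3), and left open whether it holds for general elliptic KdV potentials.

The closest related results are the following.

* Kawai [K1, K2] showed that the monodromy map of projective connections is symplectic. His form on the torus, recalled in [CWW], formally reduces to a multiple of $d\tau\wedge dB$ for potentials without residues. This makes (3) plausible, but that theory concerns generic monodromy, whereas here the monodromy is abelian.
* The recent papers [CWW, KL] develop the geometry and isomonodromy theory of Lamé equations with several poles. To my knowledge they do not settle the question in [CL].
* Chalykh, Etingof and Oblomkov [CEO] introduced the analogue of (1)–(2) in several variables. They constructed double-Bloch eigenfunctions under an additional integrability hypothesis.
* For Calogero–Moser operators of type $A$, Felder and Varchenko [FV] expressed Bethe eigenvalues through the $\tau$-derivative of a master function. For those eigenfunctions, a generating function as in Theorem A(3) below is implicit in their work.

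### 1.2. Setting

Let $x\cdot x'=\sum x_ix_i'$ on $\mathbb C^n$, and let $\Gamma\subset\mathbb R^n$ be a lattice of rank $n$ with dual $\Gamma^*$. Take finitely many $\alpha_j\in\Gamma^*\setminus\{0\}$, $m_j\in\mathbb Z_{>0}$ and $p_j\in\mathbb C$, and put
$$L=\Delta-u,\qquad u(x)=\sum_j m_j(m_j+1)|\alpha_j|^2\,\wp(\alpha_j\cdot x-p_j).\tag{4}$$
The hyperplanes $\alpha_j\cdot x-p_j=\omega$, with $\omega\in\Lambda_\tau$, are called *mirrors* of multiplicity $m_j$. We assume that different $j$ give different mirrors. A point lying on exactly one mirror is called *simple*.

Write a mirror of multiplicity $m$ as $\{\nu\cdot x=c\}$, with $\nu\in\mathbb R^n$ a unit vector. We use the coordinate $z=\nu\cdot x-c$ together with complexified orthonormal coordinates $w$ on $\nu^\perp$. A holomorphic function of $(z,w)$ is *$m$-even* if its Taylor series in $z$ has no terms $z,z^3,\dots,z^{2m-1}$.

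Following [CEO], we call $L$ a **generalized Lamé operator** if $u-m(m+1)z^{-2}$ is $m$-even near every simple point of every mirror. A **family** over a connected open set $O\subset\mathbb H$ consists of fixed $\alpha_j,m_j$ and holomorphic functions $p_j(\tau)$ such that $L$ is a generalized Lamé operator for each $\tau\in O$.

For $n=1$, $\Gamma=\mathbb Z$ and $\alpha_j=1$, the condition is (2), and the families are exactly those in Chen and Lin's question. For $n>1$, examples from [CEO, §4] include:

* the elliptic Calogero–Moser operators of all root systems, with integer couplings;
* the deformed systems $A_{n,1}(m)$ with $m>0$;
* the Inozemtsev operators, which are the many-body versions of the DTV operator:
$$u=\sum_i I_{\mathbf n}(x_i)+2m(m+1)\sum_{i<j}\big(\wp(x_i-x_j)+\wp(x_i+x_j)\big).$$

The **Bloch variety** $\mathcal B\subset O\times\mathbb C\times\mathbb C^n\times\mathbb C^n$ of a family is the set of $(\tau,B,r,s)$ for which some $\psi\not\equiv0$, holomorphic off the mirrors, satisfies
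$$L\psi=B\psi,\qquad \psi(x+a)=e^{-2\pi i\,s\cdot a}\psi(x),\qquad\psi(x+\tau a)=e^{2\pi i\,r\cdot a}\psi(x)\quad(a\in\Gamma).$$

Throughout, we set
$$k=-2\pi is,\qquad l=2\pi ir.$$
A function is *$k$-quasiperiodic* if $f(x+a)=e^{k\cdot a}f(x)$ for $a\in\Gamma$.

The images of the mirrors under $x\mapsto\operatorname{Im}x$ form a locally finite set of hyperplanes in $\mathbb R^n$, called *walls*. They cut $\mathbb R^n$ into *chambers*. If $y$ is off the walls, $u$ is real-analytic on $\mathbb R^n+iy$.

### 1.3. New results

**Theorem A (the universal law).** *For every family of generalized Lamé operators (4), in any dimension, the following hold.*

1. *$\mathcal B$ is a closed analytic set of pure dimension $n+1$. Over each $(\tau,s)$, the values of $B$ form an infinite discrete set.*
2. *The identity*
$$d\tau\wedge dB=8\pi^2\sum_{i=1}^n dr_i\wedge ds_i\tag{5}$$
*holds after pullback by any holomorphic map from a complex manifold to $\mathcal B$. In particular, every component of $\mathcal B$ is Lagrangian for $\Omega=d\tau\wedge dB-8\pi^2\sum dr_i\wedge ds_i$.*
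3. *On a dense open subset of $\mathcal B$, the monodromy map to $(r,s)\in\mathbb C^{2n}$ is an immersion, and $\mathcal B$ is locally given by $r=\nabla_s\mathcal F$, $B=8\pi^2\partial_\tau\mathcal F$ for a holomorphic function $\mathcal F(\tau,s)$.*

**Theorem B (Picard's theorem in several variables).** *Let $L$ be a generalized Lamé operator (4), and let $y$ be off the walls. Every smooth $k$-quasiperiodic function on $\mathbb R^n+iy$ that is annihilated by a nonzero polynomial in $L$ extends meromorphically to $\mathbb C^n$, with poles only on the mirrors.*

In one variable we obtain a statement at every point, including those excluded in [CL].

**Theorem C.** *Consider (1) for any family of elliptic KdV potentials over $O$, and let $P\in O\times\mathbb C$.*

*(a) Suppose the monodromy at $P$ is diagonalizable, possibly scalar. Then it is holomorphically diagonalizable near $P$, the resulting $(r,s)$ are local coordinates, and (3) holds.*

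*(b) Suppose $M_1(P)$ is not diagonalizable. Then there are signs $\varepsilon_j$, local coordinates $(\mathcal C,D)$ with $D(P)=0$, and a holomorphic basis of solutions in which*
$$M_1=\varepsilon_1e^{N},\qquad M_2=\varepsilon_2e^{\mathcal CN},\qquad N=\begin{pmatrix}0&D\\1&0\end{pmatrix}.$$
*In these coordinates,*
$$d\tau\wedge dB=d\mathcal C\wedge dD.$$
*If $M_2(P)$ is not diagonalizable, the same holds with $M_1,M_2$ interchanged and with $d\tau\wedge dB=-d\mathcal C\wedge dD$.*

Part (a) answers Chen and Lin's open question. Part (b) strengthens their theorem even for DTV potentials; see Corollary D in §7.

The definition in [CEO] also allows vectors $\alpha_j$ that are not real. Our proof uses ellipticity of $L$ on $\mathbb R^n/\Gamma$, and we make no claim about those operators.

The local spaces $Q_m$ used below come from the theory of trivial monodromy [DG, CFV]. Pairing the variation of a Bloch function with the dual Bloch function is in the spirit of the Hellmann–Feynman formula and of Krichever and Phong [KP].

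## 2. Continuation across a mirror

For $m\ge0$, let $Q_m$ be the space of functions $z^{-m}\Phi(z,w)$ with $\Phi$ holomorphic and $m$-even. Thus $Q_0$ consists of all holomorphic functions. The $m$-even functions form a ring stable under the derivatives in $w$. Hence $Q_m$ is stable under $\Delta_w$ and under multiplication by $m$-even functions, and
$$\operatorname{Res}_{z=0}(gf)=0\qquad(f,g\in Q_m).\tag{6}$$

The next lemma is a Cauchy–Kovalevskaya theorem whose domain of existence contains the pole. Here $|w|$ is the maximum norm.

**Lemma 1.** *There is $c_0=c_0(m,n)\in(0,\frac14]$ with the following property. Let $U$ be a square matrix function, holomorphic and $m$-even on $\{|z|<\rho,\ |w|<\rho\}$, with $\rho^2\|U\|\le1$. Put $\epsilon=c_0\rho$ and let $|z_0|=\epsilon$. Suppose a row vector $f$ is holomorphic near $\{z_0\}\times\{|w|<\rho\}$ and solves*
$$f_{zz}+\Delta_wf-m(m+1)z^{-2}f=fU.$$
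*Then $f$ agrees near $(z_0,0)$ with a row of functions in $Q_m$ defined on $\{|z|<2\epsilon,\ |w|<\rho/2\}$.*

*Proof.* Put $\mathcal Nh=-\Delta_wh+hU$, and define
$$\mathcal Gh(z,w)=\int_{z_0}^zG(z,\zeta)h(\zeta,w)\,d\zeta,\qquad G(z,\zeta)=\frac{z^{m+1}\zeta^{-m}-z^{-m}\zeta^{m+1}}{2m+1}.$$
Then $(\partial_z^2-m(m+1)z^{-2})\mathcal Gh=h$, and $\mathcal Gh$ has zero Cauchy data at $z_0$.

If $h\in Q_m$, the powers $\zeta^{m-1}$ and $\zeta^{-m-2}$ do not occur in $h$, so the integrand has no residue. Each power $z^t$ that does occur is sent to a combination of $z^{t+2}$, $z^{-m}$ and $z^{m+1}$. Hence $\mathcal G$ preserves $Q_m$, and so does $\mathcal N$.

Let $f_0=a(w)z^{-m}+b(w)z^{m+1}$ have the same Cauchy data as $f$ at $z_0$, and set $f_j=(\mathcal G\mathcal N)^jf_0\in Q_m$. We estimate $f_j$ on the annulus $\mathcal A=\{\epsilon/2\le|z|\le2\epsilon\}$.

Each point of $\mathcal A$ is joined to $z_0$ by a path $z(\sigma)$ in $\mathcal A$ of length at most $5\epsilon$, parametrized by arclength. Since $\partial_zG$ is homogeneous of degree $0$, it is bounded on $\mathcal A^2$ by a constant $C_m$. Since $G(\zeta,\zeta)=0$, this gives
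$$|G(z(\sigma),z(\sigma'))|\le C_m|\sigma-\sigma'|.$$
So in the $j$-fold integral defining $f_j$, the absolute value of the product of the kernels has integral at most $C_m^j(5\epsilon)^{2j}/(2j)!$.

Shrink the radius in $w$ from $3\rho/4$ to $\rho/2$ in $j$ equal steps. By Cauchy's inequalities, each of the $j$ factors $\mathcal N$ costs at most $32nj^2/\rho^2$. Let $K$ bound $f_0$ on $\mathcal A\times\{|w|\le3\rho/4\}$. Using $(2j)!\ge(2j/e)^{2j}$, we obtain
$$|f_j|\le K\Big(\frac{32nj^2}{\rho^2}\Big)^j\frac{C_m^j(5\epsilon)^{2j}}{(2j)!}\le K\,(200e^2nC_mc_0^2)^j$$
on $\mathcal A\times\{|w|\le\rho/2\}$.

Choose $c_0$ so that the last ratio is less than $1$. By the maximum principle, $\sum z^mf_j$ converges uniformly on $\{|z|\le2\epsilon,\ |w|\le\rho/2\}$. Therefore $\sum f_j$ lies in $Q_m$. It solves the equation and has the Cauchy data of $f$, so it has the same Taylor series as $f$ at $(z_0,0)$. ∎

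## 3. Proof of Theorem B

Let $\mathcal Q$ be the space of meromorphic functions on $\mathbb C^n$ that are holomorphic off the mirrors and lie in $Q_m$ near each simple point of each mirror of multiplicity $m$. We prove the more precise statement that **the extension lies in $\mathcal Q$**.

The given function generates a finite-dimensional $L$-invariant space. Arrange a basis of it in a row $f$, so that $Lf=fA$ for a constant matrix $A$. By analytic elliptic regularity, $f$ is real-analytic. Put
$$\vartheta(z)=(1-e^{2\pi iz})\prod_{h\ge1}(1-e^{2\pi i(h\tau+z)})(1-e^{2\pi i(h\tau-z)}),\qquad\Theta(x)=\prod_j\vartheta(\alpha_j\cdot x-p_j)^{m_j}.$$
The function $\Theta$ is entire and $\Gamma$-periodic. It vanishes exactly on the mirrors, to the order of their multiplicities. Expand
$$F=e^{-k\cdot x}\,\Theta f=\sum_{\gamma\in\Gamma^*}c_\gamma e^{2\pi i\gamma\cdot x}.\tag{7}$$

Let $V$ be the interior of the set of values of $\operatorname{Im}x$ for which this series converges absolutely. Then $V$ is convex and contains $y$. On the tube $T(V)=\mathbb R^n+iV$, the function $F$ is holomorphic and $f$ is a meromorphic solution of $Lf=fA$. We claim that $V=\mathbb R^n$. Suppose not.

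*Step 1: choice of a boundary point.* There are $y_0\in\partial V$, a unit vector $\nu$ and $R>0$ such that:

* the open ball with centre $y_0-R\nu$ and radius $R$ lies in $V$;
* either $y_0$ is on no wall, or it is on exactly one wall and $\nu$ is normal to that wall.

Indeed, if some boundary point is off the walls, take a point of $V$ very close to it, and let $y_0$ be a boundary point nearest to that point.

Otherwise each chamber lies in $V$ or is disjoint from $\overline V$. Both kinds occur, since $V$ is a nonempty proper open convex set. Two chambers of different kinds therefore share a facet. Take $y_0$ in the relative interior of that facet.

*Step 2: local extension.* Fix $x_0\in\mathbb R^n+iy_0$, and write $x=x_0+z\nu+w$ with $w\cdot\nu=0$. At most one mirror passes through $x_0$, and if there is one, it is $\{z=0\}$. Let $m$ be its multiplicity, with $m=0$ if there is none.

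For small $\rho$, the matrix $U=(u-m(m+1)z^{-2})\mathbf 1+A$ satisfies the hypothesis of Lemma 1. With $\epsilon=c_0\rho$, we also have
$$(R-\epsilon)^2+n\rho^2<R^2$$
for small $\rho$. Hence $\{z=-i\epsilon,\ |w|<\rho\}$ lies in $T(V)$ and misses the mirrors.

Lemma 1 now gives a holomorphic function on a polydisc centred at $x_0$ that agrees with $F$ near $(-i\epsilon,0)$. The intersection of this polydisc with $T(V)$ is convex, so the two functions agree on the whole intersection.

*Step 3: gluing.* We have extended $F$ to a ball around each point of $\mathbb R^n+iy_0$. If two such balls meet, their intersection is convex and contains a point of $\mathbb R^n+iy_0$. It therefore meets $T(V)$, and the two extensions agree on it.

By periodicity and compactness, $F$ extends to $T(V\cup V')$ for a ball $V'$ centred at $y_0$. The Fourier series of a periodic holomorphic function on a connected tube converges absolutely throughout that tube. Thus $y_0\in V$, a contradiction.

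So $F$ is entire, and $f=e^{k\cdot x}F/\Theta$ is meromorphic. A final application of Lemma 1, at any simple point of a mirror, shows that the entries of $f$ lie in $\mathcal Q$. ∎

## 4. Wall crossing

Let $h$ be $\Gamma$-periodic and meromorphic on $\mathbb C^n$, with poles only on the mirrors. For $y$ off the walls, put
$$I_y(h)=\int_{\mathbb R^n/\Gamma}h(\xi+iy)\,d\xi .$$
By Cauchy's theorem, $I_y(h)$ is constant on each chamber. Also,
$$I_y\big(h(\cdot+\tau b)\big)=I_{y+(\operatorname{Im}\tau)b}(h)\qquad(b\in\Gamma).\tag{8}$$

Let $y_0$ lie on exactly one wall, with unit normal $\nu$. Since $\nu$ is proportional to a vector of $\Gamma^*$, the group $\Gamma_\nu=\Gamma\cap\nu^\perp$ is a lattice in $\nu^\perp\subset\mathbb R^n$, and $\nu\cdot\Gamma=\kappa\mathbb Z$ for some $\kappa>0$. Let $y_0'$ be the projection of $y_0$ to $\nu^\perp$, and put $T'=(\nu^\perp+iy_0')/\Gamma_\nu$. For a mirror $H$ over this wall, define
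$$R_H(h)=\int_{T'}\operatorname{Res}_{z=0}h(z,w)\,dw.$$
Only simple points of $H$ occur in this integral. The definition requires only that $h$ be $\Gamma_\nu$-periodic.

**Lemma 2.** *For small $\eta>0$,*
$$I_{y_0+\eta\nu}(h)-I_{y_0-\eta\nu}(h)=-2\pi i\sum_HR_H(h),$$
*where $H$ runs over representatives of the finitely many $\Gamma$-orbits of mirrors over the wall.*

*Proof.* The function $\zeta\mapsto\int_{T'}h(\zeta\nu+w)\,dw$ is $\kappa$-periodic and meromorphic near the line $\operatorname{Im}\zeta=\nu\cdot y_0$. By Fubini's theorem, its integrals over one period just above and just below that line are $I_{y_0\pm\eta\nu}(h)$. Apply the residue theorem. ∎

## 5. The local structure of the Bloch variety

Fix $\lambda_0=(\tau_0,k_0)$ and $B_0\in\mathbb C$. Choose $y$ off the walls for all $\tau$ near $\tau_0$. After conjugation by $e^{k\cdot x}$, the action of $L$ on $k$-quasiperiodic functions on $\mathbb R^n+iy$ becomes
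$$L_{\tau,k}=(\nabla+k)^2-u(\cdot+iy)$$
on $L^2(\mathbb R^n/\Gamma)$, with domain $H^2$. This is a holomorphic family of operators with compact resolvent. Its transpose for the bilinear pairing $\int gf$ is $L_{\tau,-k}$.

Take a small circle about $B_0$ that avoids the spectrum of $L_{\tau_0,k_0}$. For $\lambda=(\tau,k)$ near $\lambda_0$, the Riesz projections of $L_{\tau,\pm k}$ for this circle have finite rank, depend holomorphically on $\lambda$, and are transposes of each other. Their ranges are therefore in perfect duality.

Multiply these ranges by $e^{\pm k\cdot x}$ to get spaces $W^\pm_\lambda$. Thus $W_\lambda^\pm$ consists of the smooth $(\pm k)$-quasiperiodic functions annihilated by a nonzero polynomial in $L$ with all roots inside the circle. Choose a holomorphic frame of $W^+$, written as a row $f$, and the dual frame of $W^-$, written as a column $g$. By §3, all their entries lie in $\mathcal Q$.

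**Dependence on parameters.** The functions $\Theta f$ and $\Theta g$ are jointly holomorphic in $x\in\mathbb C^n$ and $\lambda$. To see this, note that the coefficients $c_\gamma(\lambda)$ in (7) are holomorphic in $\lambda$ and satisfy $|c_\gamma|\le Ce^{2\pi\gamma\cdot y}$ locally uniformly. So the plurisubharmonic functions $|\gamma|^{-1}\log|c_\gamma|$, for $\gamma\neq0$, are locally uniformly bounded above. They tend to $-\infty$ pointwise as $|\gamma|\to\infty$, because $F$ is entire for each $\lambda$. By Hartogs' lemma they do so locally uniformly. Hence (7) converges locally uniformly in $(x,\lambda)$. The same argument applies to $g$.

**Translations.** For $b\in\Gamma$, translation by $\tau b$ preserves both $L$ and the set of mirrors. By Theorem B it therefore acts on $W^\pm_\lambda$. By (6) and Lemma 2, the matrix $I_y(gf)$ is the same in all chambers. By (8), these translations preserve the pairing. So there are commuting matrices $A$ and $M_b$, holomorphic in $\lambda$, such that
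$$\begin{gathered}I_y(gf)=\mathbf 1\ \text{ in every chamber},\qquad Lf=fA,\qquad Lg=Ag,\\ f(x+\tau b)=f(x)M_b,\qquad g(x+\tau b)=M_b^{-1}g(x).\end{gathered}\tag{9}$$

Let $b_1,\dots,b_n$ be a basis of $\Gamma$. For $B$ inside the circle, the point $(\tau,B,r,s)$ lies in $\mathcal B$ exactly when
$$(B,e^{l\cdot b_1},\dots,e^{l\cdot b_n})\ \text{ is a joint eigenvalue of }\ (A,M_{b_1},\dots,M_{b_n}).$$
This is a rank condition on a holomorphic matrix. Hence $\mathcal B$ is closed and analytic.

**Sheets.** Given $\lambda_1$, choose a linear combination of $A,M_{b_1},\dots,M_{b_n}$ that separates the joint eigenvalues at $\lambda_1$. Near $\lambda_1$, its Riesz projections split all these matrices holomorphically into blocks, one for each joint eigenvalue at $\lambda_1$. As $\lambda\to\lambda_1$, the joint eigenvalues of each block tend to the corresponding joint eigenvalue at $\lambda_1$.

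The number of distinct joint eigenvalues is thus lower semicontinuous and bounded, so it is locally constant on a dense open set of parameters. Near a point of that set each block has a single joint eigenvalue. This eigenvalue is holomorphic in $\lambda$, because its components are normalized traces. Restricting $f$ and $g$ to one block, we obtain:

**Lemma 3.** *There is a dense open subset $\mathcal B^\circ\subset\mathcal B$, near each point of which $\mathcal B$ is a holomorphic graph $B=B(\tau,k)$, $l=l(\tau,k)$. On this graph there are a row $f$ and a column $g$, of some length $\mu\ge1$, with the following properties.*

* *Their entries lie in $\mathcal Q$, and are $k$- and $(-k)$-quasiperiodic respectively.*
* *$\Theta f$ and $\Theta g$ are holomorphic in $(x,\tau,k)$.*
* *The identities (9) hold, with $\operatorname{tr}A=\mu B$ and $\det M_b=e^{\mu\,l\cdot b}$.*

**Proof of Theorem A(1).** We have seen that $\mathcal B$ is closed and analytic, and Lemma 3 gives pure dimension $n+1$. Commuting operators have a joint eigenvector in each eigenspace of $A$. So the values of $B$ over $(\tau,s)$ are exactly the eigenvalues of $L_{\tau,k}$, which form a discrete set.

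The operator $L_{\tau,k}$ is a relatively compact perturbation of the self-adjoint operator $\Delta-1$, whose inverse lies in a Schatten class. By Keldysh's theorem [GK, Ch. V, §10], the generalized eigenvectors of such an operator span a dense subspace. Each eigenvalue has finite multiplicity, so there are infinitely many eigenvalues. ∎

## 6. Proof of the universal law

Work on a graph as in Lemma 3. We prove the two identities
$$2\,\partial_\tau l=\nabla_kB,\qquad\frac{\partial l_i}{\partial k_j}=\frac{\partial l_j}{\partial k_i}.\tag{10}$$
We take traces throughout, so multiple eigenvalues and Jordan blocks need not be excluded.

A dot denotes $\partial_\tau$ at fixed $(x,k)$. For $v\in\mathbb C^n$, put
$$\partial_v=v\cdot\nabla_x,\qquad\delta_v=v\cdot\nabla_k,\qquad\phi_v=\delta_vf-(v\cdot x)f.$$
Differentiating $f(x+a)=e^{k\cdot a}f(x)$ shows that $\dot f$ and $\phi_v$ are $k$-quasiperiodic. So §4 applies to $g\dot f$ and $g\phi_v$.

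**Step 1: the gradient of $B$.** From $Lf=fA$ we get
$$L\phi_v=\phi_vA+f\,\delta_vA-2\partial_vf.$$
Multiply on the left by $g$ and apply $I_y$. Integration by parts gives $I_y(gL\phi_v)=A\,I_y(g\phi_v)$. Taking traces, we find
$$\mu\,\delta_vB=2\operatorname{tr}I_y(g\,\partial_vf).\tag{11}$$

**Step 2: $\operatorname{tr}I_y(g\dot f)$ is the same in all chambers.** Consider a mirror $H=\{\nu\cdot x=c(\tau)\}$. Near a simple point we have $f=z^{-m}\Phi(z,w,\tau,k)$, where $z=\nu\cdot x-c(\tau)$ and $\Phi$ is holomorphic and $m$-even. Therefore
$$\dot f=z^{-m}\partial_\tau\Phi-\dot c\,\partial_zf.$$
The first term lies in $Q_m$. By (6),
$$R_H(g\dot f)=-\dot c\,R_H(g\,\partial_zf).$$

Put $E_H=R_H(zgf)$. The expression $g\,L(zf)-(Lg)\,zf$ is a $z$-derivative plus the $w$-divergence of a $\Gamma_\nu$-periodic field, so $R_H$ annihilates it. Since $L(zf)=zfA+2\partial_zf$ and $Lg=Ag$, it follows that
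$$2R_H(g\,\partial_zf)=AE_H-E_HA.$$
This commutator has trace zero. By Lemma 2, $\operatorname{tr}I_y(g\dot f)$ does not jump across any facet, which proves the claim. This cancellation is the reason the motion of the poles does not appear in the law.

**Step 3: the first identity.** Differentiating $f(x+\tau b)=f(x)M_b$ in $\tau$ gives
$$\dot f(x+\tau b)=\big(\dot f(x)-\partial_bf(x)\big)M_b+f(x)\dot M_b.$$
Multiply on the left by $g(x+\tau b)=M_b^{-1}g(x)$, integrate, and take traces. By (8) and (9),
$$\operatorname{tr}I_{y+(\operatorname{Im}\tau)b}(g\dot f)=\operatorname{tr}I_y(g\dot f)-\operatorname{tr}I_y(g\,\partial_bf)+\operatorname{tr}(M_b^{-1}\dot M_b).$$
The last term equals $\mu\,\dot l\cdot b$. Step 2 and (11) now give $2\,\dot l\cdot b=\delta_bB$ for all $b\in\Gamma$. This is the first identity in (10).

**Step 4: the second identity.** For $y$ off the walls, define $J(y)\in\mathbb C^n$ by
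$$v\cdot J(y)=\operatorname{tr}I_y(g\phi_v)\qquad(v\in\mathbb C^n).$$
The vector field $J$ is constant on each chamber.

We first compute its jumps. The mirrors do not depend on $k$, so $\delta_vf\in Q_m$ near a simple point. Also, $v\cdot x$ is the sum of $(v\cdot\nu)z$ and a function of $w$. Hence (6) gives
$$R_H(g\phi_v)=-(v\cdot\nu)E_H.$$
By Lemma 2, the jump of $J$ across any facet is a scalar multiple of the normal $\nu$ to that facet. The distributional Jacobian of $J$ is therefore a locally finite sum of multiples of $\nu\nu^{T}$ times surface measure on facets. In particular, it is symmetric.

Next we compute the behaviour of $J$ under translations. Differentiating $f(x+\tau b)=f(x)M_b$ in $k$ gives
$$\phi_v(x+\tau b)=\phi_v(x)M_b+f(x)\big(\delta_vM_b-\tau(v\cdot b)M_b\big).$$
As in Step 3, this yields
$$J\big(y+(\operatorname{Im}\tau)b\big)-J(y)=\mu Sb,\qquad S=\Big(\frac{\partial l_j}{\partial k_i}\Big)_{i,j}-\tau\mathbf 1.$$
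Thus $J(y)-\mu Sy/\operatorname{Im}\tau$ is periodic under $(\operatorname{Im}\tau)\Gamma$.

Convolve $J$ with a smooth bump function of integral $1$. The result has a symmetric Jacobian, whose mean over a period cell is $\mu S/\operatorname{Im}\tau$. So $S$ is symmetric, and (10) is proved.

**Proof of Theorem A(2).** In the variables $(k,l)$ we have $\Omega=d\tau\wedge dB-2\sum dl_i\wedge dk_i$. On a graph from Lemma 3, (10) gives
$$\Omega=\sum_i\Big(\frac{\partial B}{\partial k_i}-2\dot l_i\Big)d\tau\wedge dk_i-2\sum_{i,j}\frac{\partial l_i}{\partial k_j}\,dk_j\wedge dk_i=0.$$

To include the singular points, take a complex analytic Whitney stratification of $\mathcal B$ [W]. By density of $\mathcal B^\circ$, the form $\Omega$ vanishes on the strata of top dimension. By pure dimensionality and Whitney's condition (a), every tangent space to a stratum lies in a limit of tangent spaces to top strata. So $\Omega$ vanishes on every stratum.

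Now let $\varphi:Z\to\mathcal B$ be holomorphic, with $Z$ a connected complex manifold. Among the strata meeting $\varphi(Z)$, choose one of largest dimension. Its preimage is open and nonempty, and $\varphi^*\Omega$ vanishes there. By the identity theorem, $\varphi^*\Omega=0$ on $Z$. ∎

**Proof of Theorem A(3).** On each graph, (5) says that $B\,d\tau+8\pi^2\,r\cdot ds$ is closed. Locally it equals $8\pi^2d\mathcal F$, which gives the generating function.

By (10), the map $(\tau,k)\mapsto(k,l)$ is an immersion wherever $\nabla_kB\ne0$. It remains to show that $\nabla_kB$ does not vanish on an open set. We use Thomas's argument [T].

Fix $\tau$, $B$ and $a\in\Gamma\setminus\{0\}$, and take $k=(t+\pi i)a/|a|^2$ with $t>0$. For every $\gamma\in\Gamma^*$,
$$\big|\operatorname{Im}\,(2\pi i\gamma+k)^2\big|=\frac{2\pi t}{|a|^2}\,|2\gamma\cdot a+1|\ge\frac{2\pi t}{|a|^2}.$$
Since $u$ is bounded on $\mathbb R^n+iy$, the operator $L_{\tau,k}-B$ is invertible for large $t$. By the analytic Fredholm theorem, the $k$ for which $B$ is an eigenvalue form a proper analytic subset of $\mathbb C^n$. Hence $B(\tau,\cdot)$ is nowhere locally constant. ∎

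## 7. One variable

**Proof of Theorem C.** In a basis of solutions normalized at a regular point, $M_1$ and $M_2$ are holomorphic in $(\tau,B)$ near $P$.

Suppose first that one of them has distinct eigenvalues at $P$. Then both are diagonal in a holomorphic basis, and $(\tau,B)\mapsto(\tau,B,r,s)$ is a holomorphic map into $\mathcal B$. Theorem A gives (3). By the inverse function theorem, $(r,s)$ are local coordinates.

Otherwise there are signs $\varepsilon_j$ such that $\varepsilon_jM_j(P)$ is unipotent for $j=1,2$. Near $P$, the principal logarithms $X_j=\log(\varepsilon_jM_j)$ are holomorphic and traceless, and they commute.

We have $\det X_1\not\equiv0$. Otherwise $\operatorname{tr}M_1$, which is entire in $B$, would be identically $\pm2$. This would contradict the discreteness of the periodic and antiperiodic spectra.

The ring of holomorphic germs at $P$ is a unique factorization domain. Write $X_1=a_1N$, where the entries of $N$ have no common factor. Commuting traceless $2\times2$ matrices are linearly dependent, so $X_2=a_2N$ with $a_2$ meromorphic. Since the entries of $N$ have no common factor, $a_2$ is holomorphic. Put $D=-\det N$, so that $N^2=D\mathbf 1$.

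On the dense set near $P$ where $\det X_1\ne0$, the first case applies. There
$$k=a_1\sqrt D+\text{const},\qquad l=a_2\sqrt D+\text{const},$$
and so
$$d\tau\wedge dB=2\,dl\wedge dk=2D\,da_2\wedge da_1+(a_1\,da_2-a_2\,da_1)\wedge dD.\tag{12}$$
The two outer expressions are holomorphic, so they agree on a full neighbourhood of $P$.

*Case $D(P)\ne0$.* Then $N$ is holomorphically diagonalizable and $k,l$ are holomorphic at $P$. By (12), all the conclusions of (a) hold.

*Case $D(P)=0$.* The left side of (12) is nonzero at $P$. This forces $dD(P)\ne0$ and $(a_1,a_2)(P)\ne(0,0)$. It follows that $N(P)\neq0$, since otherwise $D$ would vanish to second order. So $N(P)$ is a nonzero nilpotent matrix, and $M_j(P)$ is non-diagonalizable exactly when $a_j(P)\ne0$. This happens for at least one $j$.

If $a_1(P)\ne0$, absorb $a_1$ into $N$, so that $a_1=1$, and put $\mathcal C=a_2$. Choose a vector $v$ with $N(P)v\ne0$. In the basis $(v,Nv)$, the matrix $N$ has the stated form. Identity (12) becomes $d\tau\wedge dB=d\mathcal C\wedge dD$, so $(\mathcal C,D)$ are local coordinates. If $a_2(P)\ne0$, normalize $a_2=1$ and put $\mathcal C=a_1$. Then (12) gives the opposite sign. ∎

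Let $\mathcal X$ be the minimal resolution of $(\mathbb C/\mathbb Z)^2/\{\pm1\}$, with $(r,s)$ as coordinates on $(\mathbb C/\mathbb Z)^2$. Translate $(k,l)$ so that they vanish at a given one of the four singular points. Over that point, $\mathcal X$ has the standard charts $(l/k,\,k^2)$ and $(k/l,\,l^2)$. These are the coordinates $(\mathcal C,D)$ of Theorem C(b). In these charts $8\pi^2dr\wedge ds=\pm\,d\mathcal C\wedge dD$, so this form extends to a symplectic form $\omega_{\mathcal X}$ on $\mathcal X$.

For DTV potentials, the monodromy is diagonalizable with $(r,s)\notin\frac12\mathbb Z^2$ when $Q_{\mathbf n}\ne0$, and is not diagonalizable when $Q_{\mathbf n}=0$; see [CL, §1]. Theorem C therefore gives the following.

**Corollary D.** *For every DTV potential, the Chen–Lin monodromy map extends to a local biholomorphism*
$$\varphi_{\mathbf n}:\mathbb H\times\mathbb C\longrightarrow\mathcal X,\qquad\varphi_{\mathbf n}^*\,\omega_{\mathcal X}=d\tau\wedge dB,$$
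*defined on all of $\mathbb H\times\mathbb C$. The zero set of $Q_{\mathbf n}$ is the preimage of the four exceptional curves. It is a smooth curve, and the unipotent monodromy parameter $\mathcal C$ is a local coordinate on it.*

For classical Lamé potentials this curve was studied, through abelian differentials of the second kind, in [EGMP].
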